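\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\DeclareMathOperator{\ord}{ord}

\title{Identifying positive-unlabeled and finite mixture models with interactions from linearly many features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Additive density ratio models identify the mixture proportion in positive and unlabeled (PU) data, and conditional independence identifies nonparametric finite mixtures. Both assumptions exclude interactions between features. We allow each of $K$ log-density ratios to contain all nonparametric interactions up to order $d$, and prove that the mixture is globally identifiable once its components differ in $O(d^2K)$ features. No sparsity or genericity is assumed, and linear growth in $K$ is necessary. For pairwise interactions we find the exact constant: it suffices that any $a$ components differ in $8a-7$ features, and for no $a$ can this number be lowered. In particular, nine features identify a PU model with all pairwise interactions even when labeled and unlabeled positives have different distributions, whereas eight need not. Under a stronger condition, still linear in $K$, the components can be estimated at the $d$-dimensional nonparametric rate and the mixture proportions at the root-$n$ rate, with valid confidence intervals.
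\end{abstract}

\section{Introduction}

\subsection{Positive and unlabeled data beyond SCAR}

Positive and unlabeled (PU) data consist of a sample of labeled positives, with feature density $g$, and an unlabeled sample with density $q=\pi g_1+(1-\pi)g_2$. Here $g_1$ and $g_2$ describe the unlabeled positives and the negatives. The \emph{selected completely at random} (SCAR) assumption states that $g_1=g$. It is often doubtful: people who admit to a sensitive behavior may differ from those who conceal it. Under \emph{selection at random} (SAR), both $g_1$ and $g_2$ are unknown tilts of $g$. We study the more general model
\begin{equation}\label{eq:mix}
q=\sum_{k=1}^K\pi_kg_k,\qquad \pi_k>0,
\end{equation}
with restrictions placed only on the ratios $g_k/g$. Taking $K>2$ allows several latent classes. Taking $g$ uniform gives the classical nonparametric mixture problem with no labeled data.

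\subsection{Interactions and identifiability}

Sang et al.\ (2025) asked how flexible the density ratio can be if $\pi$ is to remain identifiable. They treated additive log-ratios under SCAR and left SAR for future work. Li, Xu and Sang (2026) allowed interactions within disjoint blocks of features, again under SCAR. They also showed that admitting one interaction across blocks introduces nonidentifiable parameter values. Similarly, the main identifiability theorems for \eqref{eq:mix} require groups of features that are independent within each component, possibly after conditioning on other features.

None of this covers the most familiar extension of an additive model, in which every pair of features may interact. This leads to the following question.
\begin{center}
\textit{If every $d$ features may interact in every component, is the mixture identifiable,\\ and how many features does this take?}
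\end{center}

\subsection{Literature review}

For PU data, Liu et al.\ (2025) relax SCAR by using two linear exponential tilts. For nonparametric mixtures of product distributions, Hall and Zhou (2003) treated two components. Allman, Matias and Rhodes (2009) treated general $K$ through the theorem of Kruskal (1977). Mixtures of sparse graphical models can be reduced to the product case by conditioning on separators (Anandkumar et al., 2012; Gordon et al., 2023), but a complete graph has no separator. Miao, Chen and Dobra (2023) obtain local identifiability for certain Ising mixtures. Kanamori, Hirose and Yamamoto (2026) use marginal independence and several observed mixtures.

The closest result is due to Lovitz and Petrov (2023). They show that $m$ minimally linearly dependent product tensors differ in at most $m-2$ factors, and they deduce uniqueness of tensor decompositions from a splitting theorem. This corresponds to $d=1$, so the additive SAR model is already within reach of tensor methods. We borrow their passage from splitting to uniqueness. For $d\ge2$ the factors overlap, and the splitting theorem requires a different proof.

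\subsection{Contributions}

\begin{enumerate}
\item We prove global identifiability of \eqref{eq:mix} for all $K$ and $d$, from a number of features that is linear in $K$. This order is optimal.
\item For pairwise interactions we obtain an exact threshold for every $K$. The case $K=2$ is the PU model under SAR.
\item We prove a Lipschitz inverse inequality for the mixture map. It yields $d$-dimensional rates for the components and root-$n$ inference for the proportions.
\end{enumerate}

Section~\ref{sec:model} presents the model and the identifiability results. Section~\ref{sec:est} defines the estimators, Section~\ref{sec:theory} gives their properties, and Section~\ref{sec:conc} concludes. All proofs are in the Supplementary Material below.

\section{Mixtures of exponential tilts with interactions}\label{sec:model}

Write $[p]=\{1,\dots,p\}$ and $\X=[0,1]^p$, and let $g>0$ almost everywhere. Let $\A_d$ be the space of functions $\sum_{|S|\le d}u_S(x_S)$ on $\X$ with continuous terms $u_S$. Thus $\A_0$ consists of the constants. For $d\ge1$ and $K\ge2$, the model is \eqref{eq:mix} with $\eta_k=\log(\pi_kg_k/g)\in\A_d$. The data determine $g$ and
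\begin{equation}\label{eq:model}
\omega=q/g=\sum_{k=1}^Ke^{\eta_k},\qquad \eta_k\in\A_d .
\end{equation}
Since $\pi_k=\int e^{\eta_k}g$, identifying the $\eta_k$ identifies all proportions and components.

For a set $I$ of components, count the features in which they differ at $x$:
\[
s(I,x)=\#\{j:\ \partial_j(\eta_k-\eta_l)(x)\text{ exists and is nonzero for some }k,l\in I\}.
\]
Put $c_d=d(3d-1)/2$ and
\[
N_2(a)=8a-7,\qquad N_d(a)=c_d(2a-1)\quad(d\ne2).
\]
Call $x\in(0,1)^p$ \emph{separating} if
\begin{equation}\label{eq:sep}
s(I,x)\ge N_d(|I|)\qquad\text{for all }I\subset[K]\text{ with }|I|\ge2.
\end{equation}

\begin{theorem}\label{thm:id}
Let \eqref{eq:model} hold with continuously differentiable $\eta_k$. Suppose also that $\omega=\sum_{l=1}^{K'}e^{\eta_l'}$ with $\eta_l'\in\A_d$ and $K'\le K$. Assume one of the following:
\begin{enumerate}
\item[(a)] the separating points form a connected dense subset of $\X$;
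\item[(b)] there is a separating point, and all $\eta_k$ and $\eta'_l$ are real analytic on $(0,1)^p$.
\end{enumerate}
Then $K'=K$, and $(\eta'_1,\dots,\eta'_K)$ is a permutation of $(\eta_1,\dots,\eta_K)$.
\end{theorem}

Condition \eqref{eq:sep} concerns only the true components. In (a), the competing components are arbitrary members of $\A_d$.

\begin{corollary}\label{cor:pu}
Consider the PU model under SAR with $\log(g_1/g),\log(g_2/g)\in\A_2$. Suppose the true log-ratios are continuously differentiable, and $\log(g_1/g_2)$ has at least nine nonzero partial derivatives at every point of a connected dense subset of $(0,1)^p$. Then $(\pi,g_1,g_2)$ is identifiable up to exchanging the two classes.
\end{corollary}

The exchange is unavoidable under SAR and is removed by a convention such as $\pi<1/2$.

\begin{theorem}\label{thm:sharp}
For every $K\ge2$ there are nonidentifiable real analytic mixtures of each of the following kinds.
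\begin{enumerate}
\item[(a)] With $d=2$: at every point, \eqref{eq:sep} holds for all $I\ne[K]$, and $s([K],x)=N_2(K)-1$.
\item[(b)] With any $d$ and $p=2d(K-1)$: every two components differ in all $p$ features at every point.
\end{enumerate}
\end{theorem}

\begin{remark}
Connectedness in Theorem~\ref{thm:id}(a) prevents the labels from switching within $\X$. The pairs $\pm(x_1-\frac12)^3\sum_{j\ge2}x_j$ and $\pm|x_1-\frac12|^3\sum_{j\ge2}x_j$ give the same sum of exponentials for every $p$.
\end{remark}

Theorem~\ref{thm:id} and the estimation theory both follow from the next result. For $b\ge0$ put
\[
B_{d,b}(m)=(2b+1)c_d(m-1)-1,\qquad\text{except that}\quad B_{2,0}(m)=4(m-2).
\]
Note that $N_d(a)=B_{d,0}(2a)+1$.

\begin{theorem}[Splitting]\label{thm:split}
Let $\eta_1,\dots,\eta_m\in\A_d$ and $h_1,\dots,h_m\in\A_b$ satisfy $\sum_kh_ke^{\eta_k}=0$. For every $x$ in a dense subset of $\X$, the set $\{k:h_k(x)\ne0\}$ can be partitioned into blocks $I$ such that
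\[
\sum_{k\in I}h_ke^{\eta_k}=0\ \text{ near }x,\qquad s(I,x)\le B_{d,b}(|I|).
\]
The bound $B_{2,0}(m)$ is attained for every $m\ge2$.
\end{theorem}

\section{Estimation via likelihood and balancing}\label{sec:est}

We observe $2n$ independent copies of $(X,D)$. Here $P(D=1)=\rho\in(0,1)$ is known, and $X$ has density $q$ if $D=1$ and $g$ if $D=0$. With $\kappa=\rho/(1-\rho)$, define
\[
\mu_k^\eta=\frac{\kappa e^{\eta_k}}{1+\kappa\sum_le^{\eta_l}},\qquad \mu^\eta=\sum_k\mu_k^\eta .
\]
At the true value $\eta^0$ we have $P(D=1\mid X)=\mu^{\eta^0}(X)$ and $\rho\pi_k=\E\mu_k^{\eta^0}(X)$.

Let $\Theta$ be the set of $\eta\in\A_d^K$ whose terms $u_S$ lie in a fixed closed H\"older ball of smoothness $\beta$. Let $\hat\eta$ maximize the Bernoulli likelihood of $D$ given $X$ over $\Theta$, using the first $n$ observations. Write $\hat\mu_k=\mu_k^{\hat\eta}$ and $\hat\mu=\mu^{\hat\eta}$.

We correct the plug-in estimator of $\pi_k$ by the minimax balancing idea of Hirshberg and Wager (2021). Let $\Pn$ denote the average over the other $n$ observations. For weights $\gamma\in\R^n$ on those observations, put
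\[
\delta_k(\gamma)=\sup\Big\{\big|\Pn\{\mu_k^\eta-\hat\mu_k-\gamma(\mu^\eta-\hat\mu)\}\big|:\ \eta\in\Theta,\ \|\eta-\hat\eta\|_2\le n^{-1/4}\Big\},
\]
where $\|\cdot\|_a$ is the Lebesgue $L^a$ norm. Let $\hat\gamma_k$ minimize $\delta_k(\gamma)^2+n^{-1}\Pn\gamma^2$, and define
\[
\hat\pi_k=\rho^{-1}\,\Pn\{\hat\mu_k+\hat\gamma_k(D-\hat\mu)\}.
\]

\section{Theoretical results}\label{sec:theory}

\begin{assumption}\label{as:1}
The $\eta_k^0$ are continuously differentiable on $\X$, and $s(I,x)\ge(2d+1)c_d(|I|-1)$ for all $x\in\X$ and all $I\subset[K]$ with $|I|\ge2$.
\end{assumption}

\begin{assumption}\label{as:2}
The density $g$ is bounded away from zero and infinity, $\eta^0\in\Theta$, and $\beta>d/2$.
\end{assumption}

The derivative of the mixture map at $\eta^0$ is $Lh=\sum_ke^{\eta_k^0}h_k$.

\begin{theorem}\label{thm:stab}
Under Assumption~\ref{as:1} there is $C<\infty$ such that $\|h\|_a\le C\|Lh\|_a$ for all $h\in\A_d^K$ and $a\in\{1,2\}$.
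\end{theorem}

\begin{theorem}\label{thm:rate}
Under Assumptions~\ref{as:1} and~\ref{as:2}, after relabeling the components,
\[
\|\hat\eta-\eta^0\|_2=O_p\big(n^{-\beta/(2\beta+d)}\big),\qquad \hat\pi_k-\pi_k=O_p(n^{-1/2}).
\]
The interval
\[
\hat\pi_k\pm\rho^{-1}\Big[\delta_k(\hat\gamma_k)+\big\{1+(\Pn\hat\gamma_k^2)^{1/2}\big\}\sqrt{\log(4/\alpha)/(2n)}\Big]
\]
has length $O_p(n^{-1/2})$ and covers $\pi_k$ with probability at least $1-\alpha-o(1)$.
\end{theorem}

The first rate is the usual one for a single $\beta$-smooth function of $d$ variables.

\begin{remark}
The feature count in Assumption~\ref{as:1} must grow at least quadratically in $d$. Let $e^{\eta_1^0}$ and $e^{\eta_2^0}$ each be a product of $d$ positive affine functions of $d$ features, with no feature used twice. The two components differ in $2d^2$ features, yet $h=(e^{\eta_2^0},-e^{\eta_1^0})\in\A_d^2$ satisfies $Lh=0$.
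\end{remark}

\section{Concluding remarks and discussion}\label{sec:conc}

A bound on the order of interaction can replace additivity and SCAR in PU learning, and conditional independence in nonparametric mixtures. The price is a number of informative features that is linear in $K$.

Several questions remain open. For $d\ge3$, the upper bound of order $d^2K$ and the lower bound of order $dK$ differ by a factor of order $d$. The constant in Assumption~\ref{as:1} is not claimed to be sharp. Our arguments require continuous features. Finally, the estimation results are pointwise in $\eta^0$ and use a global likelihood maximizer; we do not address efficiency or computation.

\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\section*{Supplementary Material}

Sections~\ref{sec:alg}--\ref{sec:general} prove the bounds in Theorem~\ref{thm:split}. We first replace the continuous functions by algebraic ones, whose zeros and poles can then be used. Sections~\ref{sec:idproof} and~\ref{sec:estproof} prove the remaining statements.

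Write $\partial_S=\prod_{j\in S}\partial_j$. For an analytic function $w$, let $\ord w$ be the largest $|S|$ with $\partial_Sw\not\equiv0$, and put $\ord0=0$.

\section{Reduction to algebraic functions}\label{sec:alg}

\begin{lemma}\label{lem:alg}
Let $\mathcal F$ be a finite set of continuous functions on $\X$, where $u\in\mathcal F$ depends only on $x_{S(u)}$. For every $x^0$ in a dense subset of $(0,1)^p$ there is a ring homomorphism $u\mapsto\tilde u$, from $\Q[\mathcal F]$ to real analytic algebraic germs at $0\in\R^p$, with these properties.
\begin{enumerate}
\item[(i)] $\tilde u(0)=u(x^0)$. If $u(x^0)=0$, then $\tilde u=0$ and $u=0$ near $x^0$.
\item[(ii)] For $u\in\mathcal F$, the germ $\tilde u(z)$ depends only on $z_{S(u)}$.
\item[(iii)] If $u,u'\in\Q[\mathcal F]$ are positive and $\partial_j(u/u')(x^0)$ exists and is nonzero, then $\tilde u/\tilde u'$ depends on $z_j$.
\end{enumerate}
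\end{lemma}

\begin{proof}
Let $\mathcal R$ be the $\Q$-algebra generated by $\mathcal F$ and by all functions obtained from $\mathcal F$ by fixing some coordinates at rational values. It is countable. By Baire's theorem, a dense set of points $x^0$ avoids the boundaries of the zero sets of all its members. Fix such a point. Every member of $\mathcal R$ that vanishes at $x^0$ then vanishes near $x^0$.

Let $\mathcal R_S$ consist of the members depending only on $x_S$, and let $F_S\subset\R$ be the field generated by their values at $x^0$. For $S\ne\emptyset$ let $F_{<S}$ be generated by the $F_T$ with $T\subsetneq S$. From the values of $\mathcal R_S$, choose a transcendence basis $t_S$ of $F_S$ over $F_{<S}$. By induction, $F_S$ is algebraic over $F_\emptyset(t_T:T\subset S)$.

The $t_S$ are jointly algebraically independent over $F_\emptyset$. If not, list the sets by increasing size and take an $S$ for which $t_S$ is dependent over the field generated by $F_\emptyset$ and the earlier $t_T$. This gives a relation $\sum_\alpha a_\alpha t_S^\alpha=0$ at $x^0$. The $a_\alpha$ are polynomials in members of the earlier $\mathcal R_T$, and they do not all vanish at $x^0$. The relation holds near $x^0$, so we may replace $x^0_{S^c}$ by a nearby rational point. No earlier $T$ contains $S$, so the $a_\alpha$ now take values in $F_{<S}$. By continuity they are not all zero. This contradicts the choice of $t_S$.

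Let $t=(t_1,\dots,t_N)$ list the elements needed for the minimal polynomials of the $u(x^0)$, $u\in\mathcal F$, over $F_\emptyset(t_T:T\subset S(u))$. Say that $t_i$ belongs to $t_{S_i}$. The values $u(x^0)$ generate a finite extension $E$ of $F_\emptyset(t)$. A primitive element of $E$ is a simple root of its minimal polynomial, so the implicit function theorem continues it as $t$ varies in $\R^N$. This defines a homomorphism from $E$ to analytic algebraic germs at $t$, under which each $v\in E$ becomes a germ with value $v$. By uniqueness in the implicit function theorem, the germ of $u(x^0)$ involves only the $t_i$ with $S_i\subset S(u)$.

Let $v=(u/u')(x^0)$ be as in (iii). Suppose its germ has zero derivative at $t$ in every $t_i$ with $j\in S_i$. Differentiating the monic minimal polynomial of $v$ in such a $t_i$ gives a polynomial of lower degree that vanishes at $v$. Hence its coefficients do not involve these $t_i$, and $v$ is algebraic over $F_{[p]\setminus\{j\}}$. After denominators are cleared, this relation holds near $x^0$. So $u/u'$ takes finitely many values on a short segment through $x^0$ in direction $j$, which contradicts $\partial_j(u/u')(x^0)\ne0$.

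Finally, evaluate the germs at the point with coordinates $t_i+\sum_{j\in S_i}c_{ij}z_j$. Properties (i) and (ii) hold for all real $c_{ij}$. Property (iii) holds when $(c_{ij})$ avoids countably many hyperplanes.
\end{proof}

\begin{proposition}\label{prop:alg}
Let $f_k>0$ and $h_k\not\equiv0$, $k\in[m]$, be real analytic algebraic functions on a box, with $\ord\log f_k\le d$ and $\ord h_k\le b$. Suppose that $\sum_kf_kh_k\equiv0$ and that no nonempty proper subsum vanishes identically. Then the ratios $f_k/f_l$ together depend on at most $B_{d,b}(m)$ variables.
\end{proposition}

The proposition implies the bounds in Theorem~\ref{thm:split}. Apply Lemma~\ref{lem:alg} to the terms of the $h_k$ and the exponentials of the terms of the $\eta_k$. Partition the nonzero summands of the resulting identity of germs into minimal vanishing subsums. By (i), the corresponding original subsums vanish near $x^0$. By (ii), the proposition applies to each of them. By (iii), it bounds $s(I,x^0)$.

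\section{Proof of Proposition~\ref{prop:alg} for $d=2$ and $b=0$}

\begin{lemma}\label{lem:rank}
Let $u(x,y)>0$ be analytic and algebraic on a rectangle. If $\partial_x\partial_y\log u$ is a finite sum of products $a(x)b(y)$, then it is zero.
\end{lemma}

\begin{proof}
Integration in $y$ shows that the forms $\varphi_y=\partial_x\log\{u(x,y)/u(x,y_0)\}\,dx$ span a finite-dimensional real space. Take a basis $\varphi_{y_1},\dots,\varphi_{y_N}$. Given $y$, these forms and $\varphi_y$ are logarithmic differentials of meromorphic functions on one compact Riemann surface, so their residues are integers.

A real combination $\sum c_i\,d\log u_i$ without residues is zero, because $\sum c_i\log|u_i|$ is then harmonic on the compact surface and hence constant. The residue vectors of the basis are therefore linearly independent, and the coordinates of $\varphi_y$ in the basis are rational. They are also continuous in $y$. Hence $\varphi_y=\varphi_{y_0}=0$.
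\end{proof}

Absorb the constants $h_k$ and divide by the last term, so that $f_k=\pm e^{\eta_k}$, $f_m=1$ and $\sum_kf_k=0$. Let $V\subset\R^m$ be the span of the values of $f=(f_k)$. Then $\dim V\le m-1$, and by analyticity the values on any open set span $V$. Write $\circ$ for the coordinatewise product.

If a subspace is invariant under multiplication by a vector $u\notin\R\mathbf1$, then it is invariant under a proper nonzero coordinate projection, namely a polynomial in $u$. Since no proper subsum vanishes,
\begin{equation}\label{eq:stab}
u\circ V\subset V\quad\Longrightarrow\quad u\in\R\mathbf1 .
\end{equation}

\emph{Step 1: use $f$ as a coordinate.} Let $r$ be the maximal rank of the Jacobian of $f$. Since $f$ takes values in $V\cap\{f_m=1\}$, we have $r\le m-2$. Choose a set $J$ of $r$ variables whose columns are independent at some point. By the rank theorem, $z\mapsto(f(z),z_{J^c})$ maps a neighborhood of that point diffeomorphically onto $\mathcal M\times\Omega$. Here $\mathcal M$ is a connected analytic $r$-manifold and $\Omega$ is a box.

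\emph{Step 2: remove the interactions.} For $c\in V^\perp$, $w\in\mathcal M$ and distinct $i,j\notin J$, put
\[
H_{ij}=\sum_kc_kw_k\,\partial_i\partial_j\eta_k(z_i,z_j).
\]
Differentiating $\sum_kc_kf_k=0$ twice gives $H_{ij}=-\sum_kc_kw_k\,\partial_i\eta_k\,\partial_j\eta_k$ at the point with coordinates $(w,z_{J^c})$. The right side is a matrix of rank at most $r$. So every minor of $H$ of size greater than $r$, with disjoint row and column sets, vanishes on $V^\perp\times\mathcal M\times\Omega$.

Choose disjoint $C_1,C_2\subset J^c$ of the largest common size, possibly zero, such that $\det H_{C_1C_2}\not\equiv0$. Let $R=J^c\setminus(C_1\cup C_2)$, so that $|R^c|\le3r$. Fix $z_{C_1\cup C_2}$ so that the determinant is nonzero for an open set of pairs $(c,w)$. For distinct $i,j\in R$ the bordered minor vanishes, and therefore
\[
H_{ij}=H_{iC_2}H_{C_1C_2}^{-1}H_{C_1j}.
\]
This is a finite sum of products of a function of $z_i$ and a function of $z_j$.

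The vectors $c\circ w$ from this open set span the same space as $V^\perp\circ V$. By \eqref{eq:stab}, that space is $\mathbf1^\perp$. Thus each $\partial_i\partial_j\eta_k=\partial_i\partial_j(\eta_k-\eta_m)$ is a finite sum of products, and it vanishes by Lemma~\ref{lem:rank}.

\emph{Step 3: count the remaining variables.} Suppose $f$ depends on $m-1$ variables in $R$, say $z_1,\dots,z_{m-1}$. Choose $z^0$ at which all these partial derivatives of $f$ are nonzero and no proper subsum vanishes. With the other variables fixed at $z^0$, Step 2 gives
\[
f=f(z^0)\circ u_1(z_1)\circ\dots\circ u_{m-1}(z_{m-1}),\qquad u_a(z_a^0)=\mathbf1 .
\]
Let $V_a$ be the span of $f$ when only $z_1,\dots,z_a$ vary. Then $V_0\subset\dots\subset V_{m-1}\subset V$ and $\dim V_0=1$, so $V_{a-1}=V_a$ for some $a$. Thus $V_{a-1}$ is invariant under every $u_a(z_a)$, and one of these vectors is not in $\R\mathbf1$. A proper coordinate projection of $f(z^0)$ therefore lies in $V$. This means that a proper subsum vanishes at $z^0$, a contradiction.

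Hence $f$ depends on at most $3r+m-2\le4(m-2)$ variables.\qed

\section{Proof of Proposition~\ref{prop:alg} in general}\label{sec:general}

After fixing few variables, we find disjoint sets of variables on which all the leading interactions can be detected. We then send these sets, one at a time, to zeros or poles and compare leading terms.

The first lemma is a weighted linear version of the matching argument of Haxell (1995). See Aharoni and Berger (2006) for matroid versions.

\begin{lemma}\label{lem:hax}
Suppose each element $a$ of a set carries a vector $w(a)$ and a set $S(a)\subset[p]$ with $1\le|S(a)|\le d$. Call a family of elements a \emph{matching} if its vectors are linearly independent and its sets are disjoint. There are a matching $M$, a subfamily $Y\subset M$ and a set $U\subset[p]$ such that
\[
|U|\le\sum_{a\in Y}(|S(a)|+d-1),
\]
and $w(a)\in\operatorname{span}w(M\setminus Y)$ whenever $S(a)\cap U=\emptyset$.
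\end{lemma}

\begin{proof}
Let $M$ be a matching of maximum size. Given $a_1,\dots,a_t$, let $Y_i$ consist of the members of $M$ whose sets meet $S(a_i)$, and put $Y_{\le i}=Y_1\cup\dots\cup Y_i$. Let $U_i$ be the union of the sets of $a_1,\dots,a_i$ and of the members of $Y_{\le i}$. Call the sequence a \emph{chain} if, for each $i$,
\[
S(a_i)\cap U_{i-1}=\emptyset,\qquad w(a_i)\notin\operatorname{span}w(M\setminus Y_{\le i-1}).
\]
In a chain the $Y_i$ are disjoint and $t\le p$. Choose $M$ and a possibly empty chain to minimize $(|Y_1|,\dots,|Y_t|,\infty)$ lexicographically. This chain cannot be extended.

Suppose $Y_i=\emptyset$. Since $M$ is maximum, $w(a_i)$ is a combination of $w(M)$. The combination uses a member of $Y_{\le i-1}$. Let $j$ be least such that it uses some $a'\in Y_j$, and replace $a'$ by $a_i$ in $M$. The result is a maximum matching. The spans of $w(M\setminus Y_{\le l})$ are unchanged for $l<j$, and $S(a_i)$ misses $S(a_1),\dots,S(a_j)$. So $a_1,\dots,a_j$ is a chain for the new matching, with the same $Y_1,\dots,Y_{j-1}$ and a smaller $Y_j$. This contradicts minimality.

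Thus every $Y_i$ is nonempty, and $S(a_i)$ adds at most $d-1$ points to the sets of $Y_i$. Take $Y=Y_{\le t}$ and $U=U_t$.
\end{proof}

The second lemma extracts leading terms. The device is related to the use of valuations by Bieri and Groves (1984), and to reduction modulo a factor in identity testing (Kayal and Saxena, 2007). The feature needed here is that interactions on disjoint sets survive.

\begin{lemma}\label{lem:lead}
Let $G$ be a finitely generated multiplicative group of complex algebraic functions of $z_R$. Let $\emptyset\ne S\subset R$ and $u\in G$ satisfy $\ord\log u=|S|$ and $\partial_S\log u\ne0$. There are homomorphisms $v:G\to\Q$ and $w\mapsto\bar w$, the latter into the nonzero algebraic functions of $z_{R\setminus S}$, such that $v(u)\ne0$ and the following hold.
\begin{enumerate}
\item[(i)] If $\sum_kw_k=0$, then the $\bar w_k$ with the least value of $v(w_k)$ sum to zero.
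\item[(ii)] If $\emptyset\ne T\subset R\setminus S$ and $|T|\ge\ord\log w$, then $\partial_T\log\bar w=0$ if and only if $\partial_T\log w=0$.
\item[(iii)] $\ord\bar w\le\ord w$, with strict inequality if $v(w)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $G$ by holomorphic functions without zeros on a polydisc, and fix $y\in S$. Choose two values for each variable in $S\setminus\{y\}$. Let $u^*$ be the alternating product of the $2^{|S|-1}$ resulting specializations of $u$. Then $\partial_y\log u^*$ is the integral of $\partial_S\log u$ over a box, and it is nonzero for a suitable choice of the values. It depends only on $z_y$, because $\partial_S\log u$ depends only on $z_S$. Hence $u^*=a(z_y)a'(z_{R\setminus S})$ with $a,a'$ algebraic and $a$ nonconstant.

The function $a$ has a zero on its compact Riemann surface. So some branch of $a$ has a Puiseux expansion with positive leading exponent, in $\tau=z_y-c$ or in $\tau=1/z_y$. Let $\mathbb L$ be the algebraic closure of $\C(z_{R\setminus S})$. The irreducible polynomial over $\C$ relating $z_y$ and $a$ remains irreducible over $\mathbb L$. The branch therefore defines an $\mathbb L$-embedding of $\mathbb L(z_y,a)$ into the field of Puiseux series in $\tau$ over $\mathbb L$. That field is algebraically closed, so the embedding extends to all algebraic functions of $(z_y,z_{R\setminus S})$. It commutes with $\partial_j$ for $j\in R\setminus S$, acting on coefficients, because derivations extend uniquely to algebraic extensions.

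The leading exponent of $u^*$ is nonzero. So the same is true of one of the specializations of $u$. Apply that specialization to each $w\in G$ and expand it as $\bar w\tau^{v(w)}$ plus higher powers of $\tau$. This defines the homomorphisms, and (i) follows.

In (ii), $\partial_T\log w$ does not depend on $z_S$. It is unchanged by specialization and equals the constant term of its expansion, which is $\partial_T\log\bar w$.

For (iii), let $T\subset R\setminus S$ with $|T|\ge\ord w$. Then $\partial_Tw$ does not depend on $z_S$, so its expansion has only a constant term. Its coefficient of $\tau^{v(w)}$ is $\partial_T\bar w$. This coefficient vanishes if $|T|>\ord w$ or if $v(w)\ne0$.
\end{proof}

We now prove the proposition. Divide by $f_1$, so that $f_1=1$. Let $\Gamma$ be the $\Q$-span of the $\log f_k$, so that $\dim\Gamma\le m-1$. For $R\subset[p]$ define
\[
\Gamma_i(R)=\{\chi\in\Gamma:\partial_S\chi=0\text{ for all }S\subset R\text{ with }|S|>i\},
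\]
\[
\Psi(R)=\sum_{i=1}^d(d+i-1)\dim\{\Gamma/\Gamma_{i-1}(R)\}.
\]
Then $\Gamma_d(R)=\Gamma$ and $0\le\Psi\le c_d(m-1)$. Choose $R$ to minimize $|R^c|+(2b+1)\Psi(R)$, taking $R=[p]$ if that is a minimizer. Comparison with $[p]$ gives
\[
|R^c|<(2b+1)c_d(m-1).
\]
Write $\Gamma_i=\Gamma_i(R)$. It suffices to show that $\Gamma_0=\Gamma$, since then every $f_k$ depends only on $z_{R^c}$.

\emph{Step 1: disjoint sets.} Let $W$ be the direct sum of the dual spaces $(\Gamma_i/\Gamma_{i-1})^*$ over $(\nu,i)\in[2b+1]\times[d]$. Apply Lemma~\ref{lem:hax} to the triples $(\nu,S,\theta)$, where $S\subset R$ has size $i\in[d]$ and $\theta$ is a functional on $\Gamma_i$ that vanishes on the kernel of $\partial_S$. The set of such a triple is $S$, and its vector is $\theta$ in the summand $(\nu,i)$.

We claim that the vectors of the matching $M$ form a basis of $W$. Put $R'=R\setminus U$. In the summand $(\nu,i)$, the functionals with $S\subset R'$ span a space of dimension at most $|M_{\nu i}|-|Y_{\nu i}|$, where subscripts denote the members in that summand. Their common kernel is $\Gamma_i\cap\Gamma_{i-1}(R')$. Hence
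\[
\dim\Gamma_{i-1}(R')-\dim\Gamma_{i-1}\ \ge\ |Y_{\nu i}|+\{\dim(\Gamma_i/\Gamma_{i-1})-|M_{\nu i}|\}.
\]
The terms in braces are nonnegative. If the claim fails, one of them is positive. Multiplying by $d+i-1$ and summing then gives $(2b+1)\{\Psi(R)-\Psi(R')\}>|U|$, contrary to the choice of $R$.

For each $\nu$, list the corresponding members of $M$ as $(S_a,\theta_a)$, $a=1,\dots,r$, by nondecreasing size of $S_a$. Here $r=\dim(\Gamma/\Gamma_0)$. Lift the dual bases of the spaces $\Gamma_i/\Gamma_{i-1}$ to elements $\chi_a\in\Gamma_{|S_a|}$. These form a basis of $\Gamma/\Gamma_0$. Every $\chi\in\chi_a+\operatorname{span}(\chi_1,\dots,\chi_{a-1})$ has $\theta_a(\chi)=1$, and so
\begin{equation}\label{eq:witness}
\chi\in\Gamma_{|S_a|},\qquad \partial_{S_a}\chi\ne0 .
\end{equation}
All these sets, over all $a$ and $\nu$, are disjoint.

\emph{Step 2: grouping terms.} Suppose $\Gamma_0\ne\Gamma$. Group the terms according to the class of $\log f_k$ modulo $\Gamma_0$. There are at least two classes. With one representative $k$ from each, the identity becomes
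\[
\sum_kf_kH_k=0,\qquad H_k=\sum_{l\sim k}(f_l/f_k)h_l .
\]
Each $H_k$ is nonzero, because no proper subsum vanishes. Fix $z_{R^c}$ so that the $H_k$, and the countably many nonzero functions $\partial_S\chi$ with $\chi\in\Gamma$ and $S\subset R$, remain nonzero. The members of $\Gamma_0$ are now constants, and $\ord H_k\le b$.

\emph{Step 3: leading terms.} We perform one round for each $\nu\in[2b+1]$. A round applies Lemma~\ref{lem:lead} successively with $S=S_1,\dots,S_r$ to the group generated by the current images of all the $f_k$ and $H_k$. The $a$th application gives a homomorphism $v_a$. It induces a linear functional on $\Gamma$ that vanishes on $\Gamma_0$.

We can arrange that $v_1,\dots,v_r$ have common kernel $\Gamma_0$. Suppose the matrix $(v_i(\chi_j))_{i,j<a}$ is nonsingular. Then some $\chi\in\chi_a+\operatorname{span}(\chi_1,\dots,\chi_{a-1})$ is annihilated by $v_1,\dots,v_{a-1}$. A positive integer multiple of $\chi$ is the logarithm of a product of integer powers of the $f_k$. Let $u$ be the current image of this product. By \eqref{eq:witness}, property (ii) and disjointness, $\ord\log u=|S_a|$ and $\partial_{S_a}\log u\ne0$. The lemma gives $v_a(\chi)\ne0$, so the enlarged matrix is nonsingular.

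At each application, use (i) to keep only the terms of the identity with least valuation. At least two terms always remain. Let $k\ne l$ remain after the last round. In every round some $v_a$ satisfies $v_a(f_k)\ne v_a(f_l)$. Since $v_a(f_kH_k)=v_a(f_lH_l)$, one of $v_a(H_k)$ and $v_a(H_l)$ is nonzero. By (iii), the sum of the orders of the images of $H_k$ and $H_l$ falls in each of the $2b+1$ rounds. It starts at no more than $2b$ and stays nonnegative, which is impossible. Hence $\Gamma_0=\Gamma$.\qed

\section{Proofs of Theorems~\ref{thm:id} and~\ref{thm:sharp}}\label{sec:idproof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
The set $\Omega$ of separating points is open. Apply Theorem~\ref{thm:split} with $b=0$ to $\sum e^{\eta_k}-\sum e^{\eta_l'}=0$, at a point $x\in\Omega$ of the dense set that it provides. By positivity, each block has $a\ge1$ true terms and $a'\ge1$ competing terms. If $a\ge2$, then
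\[
B_{d,0}(2a)<N_d(a)\le B_{d,0}(a+a'),
\]
so $a'>a$. Since $K'\le K$, every block has $a=a'=1$. Thus $K'=K$, and the two families agree near $x$ up to a permutation. Under (b), analytic continuation finishes the proof.

Assume (a). By density and continuity, each $\eta'_l(x)$ belongs to $\{\eta_1(x),\dots,\eta_K(x)\}$ for every $x$. Take a pair $(k,l)$ matched near one point, and let $O$ be the interior of $\{x\in\Omega:\eta'_l(x)=\eta_k(x)\}$. It suffices to show that $E=\Omega\cap\partial O$ is empty, since then $O=\Omega$ is dense.

Suppose $E$ is nonempty. At each point of $E$ we have $\eta_k=\eta_{k'}$ for some $k'\ne k$, for otherwise continuity would give $\eta_l'=\eta_k$ nearby. By Baire's theorem there are $x\in E$, a neighborhood $N\subset\Omega$ of $x$, and a single $k'$ such that $\psi=\eta_k-\eta_{k'}$ vanishes on $E\cap N$. At $x$, the function $\psi$ has at least $N_d(2)\ge d+1$ nonzero partial derivatives. Shrink $N$ so that $N\cap\{\psi<0\}$ and $N\cap\{\psi>0\}$ are connected. The open set $O$ meets one of them and hence contains it, say the first.

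Choose small increments in $d+1$ of these coordinates, each in the direction that decreases $\psi$. For all $x'$ near $x$, adding any nonempty subset of the increments to $x'$ gives a point of $O$. The corresponding mixed difference of $\eta'_l-\eta_k\in\A_d$ is zero, so $\eta'_l(x')=\eta_k(x')$. Thus $x\in O$, a contradiction.
\end{proof}

Corollary~\ref{cor:pu} is the case $K=d=2$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and of attainment in Theorem~\ref{thm:split}]
For four features put $y_j=x_j+3j$ and
\[
\xi=\frac{(y_2-y_1)(y_4-y_3)}{(y_4-y_1)(y_3-y_2)},\qquad\text{so that}\qquad 1+\xi=\frac{(y_3-y_1)(y_4-y_2)}{(y_4-y_1)(y_3-y_2)} .
\]
Both $\log\xi$ and $\log(1+\xi)$ belong to $\A_2$. No partial derivative of $\xi$ vanishes, since $\xi$ is a nonconstant M\"obius function of each variable.

Take copies $\xi_1,\dots,\xi_{K-2},\zeta_1,\dots,\zeta_K$ of $\xi$ on disjoint features, and put
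\[
w_1=\prod_{j\le K-2}(1+\xi_j),\qquad w_2=1,\qquad w_{i+2}=\xi_i\prod_{j<i}(1+\xi_j).
\]
Telescoping gives $w_1=w_2+\dots+w_K$. By positivity, this $K$-term identity has no vanishing proper subsum. It involves $4(K-2)$ features, so $B_{2,0}(K)$ is attained. The identity also gives
\[
w_1(1+\zeta_1)+\sum_{k\ge2}w_k\zeta_k=w_1\zeta_1+\sum_{k\ge2}w_k(1+\zeta_k).
\]
After normalization by a constant, the two sides are different representations \eqref{eq:model}, with $s([K],x)=8(K-1)$.

For $K\ge3$, give $w_{i+2}$ position $i$, give $w_2$ position $1$, and give $w_1$ position $K-2$. The ratio of two distinct $w$'s at positions $i\le i'$ has nonzero derivative in each of $\xi_i,\dots,\xi_{i'}$. So any $a<K$ of the $w$'s involve at least $a-1$ of the $\xi_j$ in their ratios. For $|I|=a<K$ we obtain $s(I,x)\ge4(a-1)+4a\ge N_2(a)$. This proves (a).

For (b), we use the classical construction for binomial mixtures. Split the features into $2K-2$ groups of size $d$, with sums $t_1,\dots,t_{2K-2}$. The product $\prod_j(1+it_j)$ is a polynomial of degree at most $2K-2$ in $i$, so
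\[
\sum_{i=0}^{2K-1}(-1)^i\binom{2K-1}{i}\prod_{j=1}^{2K-2}(1+it_j)=0 .
\]
The even terms and the odd terms give the two representations.
\end{proof}

\section{Proofs of Theorems~\ref{thm:stab} and~\ref{thm:rate}}\label{sec:estproof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Write $f=(e^{\eta_k^0})_k$. A \emph{grid} $\G$ is a product of $p$ finite nonempty subsets of $[0,1]$. A function on a product set has order at most $b$ if its mixed differences in any $b+1$ coordinates vanish. For continuous functions on the cube this is equivalent to membership in $\A_b$, by inclusion--exclusion.

Given $x_T$, a \emph{$b$-solution} on $\G$ is a map $h:\G_{T^c}\to\R^K$ of order at most $b$ with $f(x_T,\cdot)\cdot h=0$. Call $\G$ \emph{$b$-good} if it has no nonzero $b$-solution for any $T$ with $|T|\le d-b$ and any $x_T\in[0,1]^T$. We construct, by induction, a grid that is $b$-good for all $b\le d$.

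Suppose $\G$ is $b'$-good for all $b'<b$. For $b=0$ any grid will do. Fix $T$ and $x_T$ with $|T|\le d-b$, and drop these coordinates from the notation. We claim that every $h$ of order at most $b$, on a product set containing $\G$, satisfies
\begin{equation}\label{eq:rec}
h(x)=A(x)\,(h|_\G)+\sum_{S\ne\emptyset}\ \sum_{w\in\G_{S^c}}A_{S,w}(x)\,Lh(x_S,w),
\end{equation}
with continuous coefficients that do not depend on $h$.

We prove such a formula for the points $(x_S,w)$, $w\in\G_{S^c}$, by induction on $|S|$. Fix $o\in\G$, and for $S\ne\emptyset$ let
\[
\Delta(w)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,h(x_{S'},o_{S\setminus S'},w).
\]
The terms with $S'\ne S$ are covered by the induction. If $|S|>b$, then $\Delta=0$. Otherwise $\Delta$ has order at most $b-|S|$ on $\G_{S^c}$, and $f(x_S,w)\cdot\Delta(w)$ equals $Lh(x_S,w)$ plus terms already covered. Since $\G$ is $(b-|S|)$-good, the map $\Delta\mapsto f(x_S,\cdot)\cdot\Delta$ is injective. It has a left inverse that is continuous in $x_S$ and in the grid points. This proves \eqref{eq:rec}.

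By \eqref{eq:rec}, a $b$-solution on a larger grid is determined by its restriction to $\G$. The same holds for $b'<b$, so larger grids remain $b'$-good. Suppose every larger grid had a nonzero $b$-solution at $x_T$. Their restrictions to $\G$ form a downward directed family of nonzero subspaces of a finite-dimensional space, so they share a vector $h^*\ne0$. Then $h(x)=A(x)h^*$ is a nonzero continuous solution of order at most $b$ on $[0,1]^{T^c}$. Theorem~\ref{thm:split}, applied on that cube, gives a point $x$ and a set $I$ with $|I|\ge2$ and
\[
s(I,x)\le|T|+B_{d,b}(|I|)<(2d+1)c_d(|I|-1).
\]
This contradicts Assumption~\ref{as:1}. So some larger grid has no nonzero $b$-solution at $x_T$. The same then holds at all nearby $x_T$ and on all still larger grids. Compactness yields one grid that works for all $T$ and $x_T$, which completes the induction.

For the final grid, use \eqref{eq:rec} with $b=d$ and $T=\emptyset$. By $d$-goodness, $h|_\G$ is a linear function of $Lh|_\G$. Hence
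\[
|h(x)|\le C\sum_{S\subset[p]}\ \sum_{w\in\G_{S^c}}|Lh(x_S,w)| .
\]
By compactness, this holds with a single $C$ for all sufficiently small perturbations of the grid points. Raise it to the power $a$, and integrate over $x$ and over the grid points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Write $\omega_\eta=\sum_ke^{\eta_k}$ and $h=\eta-\eta^0$. Since $\omega_\eta-\omega=Lh+O(|h|^2)$, Theorem~\ref{thm:stab} gives $\|h\|_2\le C\|\omega_\eta-\omega\|_2$ when $\|h\|_\infty$ is small. Assumption~\ref{as:1} makes every interior point separating, and $\Theta$ is compact in the supremum norm. By Theorem~\ref{thm:id}, $\|\omega_\eta-\omega\|_2$ is therefore bounded away from zero outside any neighborhood of the permutations of $\eta^0$. Thus, on $\Theta$,
\[
\min_\sigma\|\eta_\sigma-\eta^0\|_2\le C\|\omega_\eta-\omega\|_2\le C'\|\mu^\eta-\mu^{\eta^0}\|_2 ,
\]
where $\sigma$ runs over permutations of the components.

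The entropy of $\Theta$ in the supremum norm is $O(\epsilon^{-d/\beta})$. If a correctly specified model has Hellinger bracketing entropy $O(\epsilon^{-t})$ with $t<2$, then its maximum likelihood estimator has Hellinger error $O_p(n^{-1/(2+t)})$ (van de Geer, 2000, Theorem 7.4). The $\mu^\eta$ are bounded away from $0$ and $1$, so this proves the first rate. As $\beta>d/2$, we may relabel so that $\|\hat\eta-\eta^0\|_2\le n^{-1/4}$ with probability tending to one. We work on this event.

Write $\mu_k^0$ and $\mu^0$ for the true functions, and $\dot\mu_k$ and $\dot\mu$ for the derivatives at $\eta^0$. Then $\dot\mu(h)=\kappa Lh/(1+\kappa\omega)^2$, so Theorem~\ref{thm:stab} with $a=1$ gives $|\E\dot\mu_k(h)|\le C\,\E|\dot\mu(h)|$. By the Hahn--Banach theorem, there is a bounded function $\gamma^0$ with $\E\dot\mu_k(h)=\E\gamma^0\dot\mu(h)$ for all $h\in\A_d^K$. Taylor expansion gives
\[
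\big|\E\{\mu_k^\eta-\mu_k^0-\gamma^0(\mu^\eta-\mu^0)\}\big|\le C\|\eta-\eta^0\|_2^2,\qquad\eta\in\Theta .
\]
The class $\{\mu_k^\eta-\gamma^0\mu^\eta:\eta\in\Theta\}$ is Donsker by the entropy bound. Hence the weights $\gamma^0(X_i)$ have $\delta_k=O_p(n^{-1/2})$. By the definition of $\hat\gamma_k$, it follows that $\delta_k(\hat\gamma_k)=O_p(n^{-1/2})$ and $\Pn\hat\gamma_k^2=O_p(1)$. Now
\[
\rho(\hat\pi_k-\pi_k)=(\Pn-\E)\mu_k^0+\Pn\hat\gamma_k(D-\mu^0)-\Pn\{\mu_k^0-\hat\mu_k-\hat\gamma_k(\mu^0-\hat\mu)\}.
\]
The last term is at most $\delta_k(\hat\gamma_k)$ in absolute value. The weights depend only on the first half of the sample and the features of the second half. Apply Hoeffding's inequality at level $\alpha/2$ to the first term, and to the second term conditionally on these data. This gives the stated coverage and the root-$n$ rate.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

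Aharoni, R. and Berger, E. (2006). The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.} 358, 4895--4917.

Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} 37, 3099--3132.

Anandkumar, A., Hsu, D., Huang, F. and Kakade, S. M. (2012). Learning high-dimensional mixtures of graphical models. arXiv:1203.0697.

Bieri, R. and Groves, J. R. J. (1984). The geometry of the set of characters induced by valuations. \emph{J. Reine Angew. Math.} 347, 168--195.

Gordon, S. L., Mazaheri, B., Rabani, Y. and Schulman, L. J. (2023). Causal inference despite limited global confounding via mixture models. arXiv:2112.11602.

Hall, P. and Zhou, X.-H. (2003). Nonparametric estimation of component distributions in a multivariate mixture. \emph{Ann. Statist.} 31, 201--224.

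Haxell, P. E. (1995). A condition for matchability in hypergraphs. \emph{Graphs Combin.} 11, 245--248.

Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Ann. Statist.} 49, 3206--3227.

Kanamori, T., Hirose, Y. and Yamamoto, S. (2026). Identifiability and estimation for unlabeled finite mixtures under marginal independence. arXiv:2606.07914.

Kayal, N. and Saxena, N. (2007). Polynomial identity testing for depth 3 circuits. \emph{Comput. Complexity} 16, 115--138.

Kruskal, J. B. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra Appl.} 18, 95--138.

Li, C., Xu, W. and Sang, P. (2026). Identifiable learning from positive and unlabeled data via a block additive density ratio model. arXiv:2612.47769.

Liu, S., Yeh, C.-K., Zhang, X., Tian, Q. and Li, P. (2025). Positive and unlabeled data: model, estimation, inference, and classification. \emph{J. Amer. Statist. Assoc.}

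Lovitz, B. and Petrov, F. (2023). A generalization of Kruskal's theorem on tensor decomposition. \emph{Forum Math. Sigma} 11. arXiv:2103.15633.

Miao, Z., Chen, Y.-C. and Dobra, A. (2023). Bayesian finite mixtures of Ising models. arXiv:2305.00588.

Sang, P., Sun, Y., Tian, Q., Zeng, D. and Li, P. (2025). Modeling positive and unlabeled data with a generalized additive density ratio model. arXiv:2508.12446.

van de Geer, S. (2000). \emph{Empirical Processes in M-Estimation}. Cambridge University Press.

\endgroup
\end{document}
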